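\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{A sharp bound for monochromatic solutions to $x-y=z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(k)$ be the greatest $N$ for which $\{1,\dots,N\}$ can be $k$-coloured so that no colour contains a solution to $x-y=z^2$. Sanders proved that $2^{2^{k-1}}\leq S(k)\leq 2^{2^{2^{O(k)}}}$ for $k\geq 2$. We prove that $S(k)\leq 2^{2^{k+O(1)}}$, and deduce that $2^{-k}\log S(k)$ tends to a finite positive limit.
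\end{abstract}

\maketitle

\section{Introduction}

Furstenberg \cite{fur} and S\'ark\"ozy \cite{sar} proved that a dense set of integers has two elements differing by a non-zero square $z^2$. The odd numbers show that $z$ need not lie in the set. For colourings more is true: Bergelson \cite[p53]{ber} found that every finite colouring of $\N$ has $x$, $y$ and $z$ of one colour with $x-y=z^2$. There is therefore a greatest $N$, denoted $S(k)$, for which $[N]:=\{1,\dots,N\}$ has a $k$-colouring without such a triple.

Lindqvist gave an upper bound for $S(k)$ in \cite[Theorem 5.1.2]{lin}, and Sanders \cite{san} showed that $S(k)\leq 2^{2^{2^{O(k)}}}$, which is the best bound we know of in the literature. In the related counting problem Prendiville \cite{pre} showed that a $k$-colouring of $[N]$ has $\Omega_k(N^{3/2^k})$ monochromatic solutions once $N$ is large in terms of $k$, and that this order is optimal. His proof uses the arithmetic regularity lemma and does not track the dependence on $k$.

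The bounds in the Furstenberg-S\'ark\"ozy Theorem have since been improved by Green and Sawhney \cite{gresaw}, and a power saving was recently obtained in \cite{oai}. Feeding a power saving into Sanders's iteration leads to a bound of the shape $2^{2^{O(k)}}$. The constant in the exponent is then large, because each step raises a density to a fixed power. We use neither of these results, and obtain the correct exponent.

\begin{theorem}\label{thm.main}
If $[N]$ is partitioned into $k$ sets, none of which contains a solution to $x-y=z^2$, then $N\leq 2^{2^{k+O(1)}}$.
\end{theorem}

Only the $O(1)$ can be improved, as the example in \cite{san} shows. A valid colouring of $[n]$ can be extended by giving $\{n+1,\dots,(n+1)^2\}$ a new colour, since $x-y<z^2$ there. Thus $S(k+1)\geq (S(k)+1)^2$, and as $S(1)=1$ we get $S(k)\geq 2^{2^{k-1}}$ for $k\geq 2$. The same inequality shows that $S(k)^{2^{-k}}$ is increasing, and by Theorem \ref{thm.main} it is bounded. This gives an asymptotic formula for $\log S(k)$.

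\begin{corollary}
There is a real $\Gamma\geq\sqrt{2}$ such that $S(k)=\Gamma^{(1+o(1))2^k}$ as $k\to\infty$.
\end{corollary}

We do not determine $\Gamma$.

The plan of eliminating colours while descending through the scales $N,N^{1/2},N^{1/4},\dots$ is that of Bergelson and Sanders. Quadratic Bohr sets, and a separation of dense from sparse colours, were used for this equation by Prendiville \cite{pre}. We measure densities relative to quadratic Bohr sets, which stops the losses compounding, and we pay to eliminate a colour only when that puts us ahead of the rate of one colour per scale.

\subsection*{Notation}
Implied constants are absolute. We put $\T:=\R/\Z$ and $e(\phi):=\exp(2\pi i\phi)$, and $\|\phi\|$ is the distance from $\phi$ to the nearest integer. We write $I(q,n):=\{x\in q\Z:1\leq x\leq n\}$ and $\Z^d_K:=\Z^d\cap[-K,K]^d$. A trigonometric polynomial on $\T^d$ has degree at most $K$ if its frequencies lie in $\Z^d_K$. A set is \emph{solution-free} if it contains no $x,y,z$ with $x-y=z^2$.

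\section{The argument}\label{sec.arg}

Let $\tau\geq 2$. A \emph{weight} of \emph{complexity} $\tau$, \emph{modulus} $q$ and \emph{length} $n\geq q$ is a function
\[
V(x)=F(\xi x^2+\lambda x)1_{I(q,n)}(x)\quad\text{with}\quad \sum_xV(x)\geq\exp(-\tau)\#I(q,n),
\]
where $\xi,\lambda\in\T^d$, $1\leq d\leq\tau$, and $F:\T^d\to[0,1]$ is a trigonometric polynomial of degree at most $\exp(\tau)$. The \emph{density} of a set $A$ in $V$ is $\sum_{x\in A}V(x)/\sum_xV(x)$.

A \emph{family} of complexity $\tau$, modulus $q$ and \emph{range} $U\in\N$ is a collection $(V_\omega)_{\omega\in\Omega}$ of weights of complexity $\tau$ and modulus $q$, where $\Omega\subset[U]$ has $\#\Omega\geq\exp(-\tau)U$. We require that the $V_\omega$ share the same $\xi$, and that their linear coefficients have the form $\lambda_\omega=\lambda+\omega^2\lambda'$. Their lengths and polynomials may vary. The family is \emph{pure} if $\lambda=0$. A single weight is regarded as a family of any range by taking $\Omega=[U]$ and $\lambda'=0$.

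Our weights will come from quadruples $(F,\theta,q,\ell)$ through the formula
\begin{equation}\label{eqn.vh}
V_h(x):=F(\theta x^2)F(\theta(x+h)^2)1_{I(q,\ell)}(x).
\end{equation}
This has the shape above with $\xi=(\theta,\theta)$ and $\lambda=(0,2h\theta)$. In particular $V_0$ is pure. All the analysis is contained in the next result, whose proof occupies \S\ref{sec.rel}.

\begin{proposition}\label{prop.key}
There is an absolute integer $D\geq2$ with the following property. Let $2\leq\kappa\leq\tau$ and $Y:=\exp(\tau^D)$, and let $\cP$ be a collection of at most $\kappa$ solution-free sets. Suppose that each $A\in\cP$ has density at least $1/\kappa$ in every member of some family which
\begin{itemize}
\item has range at least $Y$, modulus dividing $q_0$, and all lengths at least $n_0$; and
\item either is pure and of complexity $\tau$, or is of complexity $\kappa$.
\end{itemize}
Then to each $n$ with $q_0Y^2\leq n\leq\sqrt{n_0}/Y$ we can assign a quadruple $(F,\theta,q,\ell)$ so that
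\begin{enumerate}
\item $n/Y\leq\ell\leq n$, $q_0\mid q$ and $q\leq Yq_0$;
\item the modulus assigned to $n$ divides that assigned to any smaller $n$, and $(\theta,q)$ takes at most $\tau^D$ values in all;
\item for every $h\in2q\Z$ with $|h|\leq\ell/Y$, the function $V_h$ is a weight of complexity $\kappa^D$ in which $\bigcup\cP$ has density at most $1/20$.
\end{enumerate}
\end{proposition}

The important feature is that the complexity of the output does not depend on the complexity of the pure inputs, so the proposition can be applied to its own output repeatedly.

At each scale we shall find a new colour. While the colours found so far remain sparse at lower scales we can ignore them at no cost. When they do not, we shall find an extra colour, and only then do we add to $\cP$. Gaining $w$ extra colours will cost us $O(\log w)$ scales.

\begin{proof}[Proof of Theorem \ref{thm.main}]
We call the $k$ sets \emph{colours}, and assume $N\geq2$. Put $a:=6D^3+4$. Say that an integer $m\geq2$ is \emph{attained} if there are $n\in[2,N]$, $q\leq\exp(m^a)$, and at least
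\[
\log_2(\log N/\log n)+m
\]
colours, each having density at least $m^{-a}$ in some weight of complexity $m^a$, length at least $n$ and modulus dividing $q$. Any such $m$ is at most $k$. Let $w$ be the largest attained integer, with associated data $n_*$, $q_*$ and set of colours $\mathcal{C}_*$. If no integer is attained put $w:=2$ and $q_*:=1$. Set
\begin{gather*}
b:=w^a,\quad\kappa_1:=b^3,\quad\kappa_2:=\kappa_1^D,\quad\kappa_3:=\kappa_2^D,\quad\tau:=\kappa_3^2,\\
\eta:=\exp(-2\kappa_3),\quad Y:=\exp(\tau^D),\quad X:=Y^{2b+10}.
\end{gather*}
Then $\tau\leq\log X\leq b^a$, and no integer $m\geq b$ is attained.

Define scales by $N_{-1}:=(NX)^2$ and $N_{j+1}:=\sqrt{N_j}/X$, so that $N^{2^{-j}}X^{-2}\leq N_j\leq N^{2^{-j}}$ for $j\geq0$. Let $J$ be the number of $j\geq0$ with $N^{2^{-j}}\geq X^6$. We shall show that
\begin{equation}\label{eqn.goal}
k\geq J+w-2.
\end{equation}
This suffices, since $J>\log_2(\log N/(6\log X))$ and so
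\[
\log_2\log N\leq k+2-w+\log_2(6w^{a^2})\leq k+O(1).
\]

Call a weight \emph{$(j,q)$-admissible} if it has complexity $\tau$, length at least $N_j/Y$ and modulus dividing $q$. A colour is \emph{seen at $(j,q)$} if it has density at least $b^{-3}$ in such a weight.

\begin{claim}\label{cl.1}
Let $0\leq j<J$ and $q\leq X$.
\begin{enumerate}
\item Fewer than $j+1+b$ colours are seen at $(j,q)$.
\item Let $\mathcal{K}$ be a set of at least $j$ colours seen at $(j,q)$. If the colours outside $\mathcal{K}$ have total density at least $1/5$ in a $(j,q)$-admissible weight, then one of them has density at least $b^{-3}$ in it.
\end{enumerate}
\end{claim}

Indeed, $n:=N^{2^{-j-1}}$ has $X^3\leq n\leq N_j/Y$ and $\log_2(\log N/\log n)=j+1$. So if (1) failed then $b$ would be attained. For (2), list the densities in question as $p_1\geq p_2\geq\cdots$. If $p_m\geq m^{-2}$ for some $m>b$, then the first $m$ of these colours together with $\mathcal{K}$ show that $m-1$ is attained, which is impossible. Hence $1/5\leq bp_1+1/b$, and (2) follows.

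Call $E\subset\N$ \emph{$(j,q)$-thin} if $\#\{\omega\in[U]:r\omega\in E\}\leq\eta U$ for all $r,U\in\N$ with $q\mid r$, $U\geq Y$ and $rU\leq N_j$. Being thin and being seen both persist when $j$ is increased or $q$ is replaced by a multiple. Suppose that $0\leq j<J$, and that $V$ has complexity $\kappa_3$, modulus $q\leq X$ and length in $[N_j/Y,N_j]$. Then a union of at most $b+1$ sets which are $(j,q)$-thin has density in $V$ at most
\begin{equation}\label{eqn.thin}
(b+1)\eta\exp(\kappa_3)\leq1/20.
\end{equation}

A \emph{position} $(j,t,q,\cP,\cM)$ consists of a \emph{level} $0\leq j\leq J$, an integer $t\geq0$, a multiple $q\leq Y^{2t+1}$ of $2q_*$, and disjoint sets of colours $\cP$ and $\cM$ such that
\begin{itemize}
\item the \emph{surplus} $\#\cP+\#\cM-j$ is non-negative, and every colour in $\cP\cup\cM$ is seen at $(j-1,q)$;
\item each colour in $\cP$ has a family as in Proposition \ref{prop.key}, with $\kappa=\kappa_1$, $q_0=q$ and $n_0=N_{j-1}/Y$;
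\item $\bigcup\cM$ is a union of $t$ sets which are $(j,q)$-thin.
\end{itemize}

\begin{claim}\label{cl.2}
Suppose that we have a position with $t\leq b$ and $\#\cP\leq\kappa_1$, and that $j<j'\leq J$. Then there is a position with $t$ increased by $1$, with $\#\cP$ increased by at most $2$, and with level in $(j,j']$, such that either the surplus has increased by $1$, or the surplus is unchanged and the level is $j'$.
\end{claim}

To prove this apply Proposition \ref{prop.key} to $\cP$. For $j\leq i<j'$ write $\theta_i$, $q_i$ and $V_{i,h}$ for the objects assigned to $n=N_i$. Starting from $\cM_j:=\cM$ we choose colours $A_j,A_{j+1},\dots$ and put $\cM_{i+1}:=\cM_i\cup\{A_i\}$.

Suppose that $A_j\cup\dots\cup A_{i-1}$ is $(i,q_i)$-thin, as is trivially so for $i=j$. By the proposition and (\ref{eqn.thin}), the colours in $\cP\cup\cM_i$ have total density at most $1/10$ in each of the weights $V_{i,h}$. Claim \ref{cl.1}(2) then gives $A_i\notin\cP\cup\cM_i$ of density at least $b^{-3}$ in $V_{i,0}$. If $E:=A_j\cup\dots\cup A_i$ is $(i+1,q_i)$-thin we go on to $i+1$, unless $i+1=j'$, when $(j',t+1,q_i,\cP,\cM_{j'})$ is the required position.

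Suppose instead that $E$ is not $(i+1,q_i)$-thin. Then there are $r$ and $U\geq Y$, with $q_i\mid r$ and $rU\leq N_{i+1}$, such that $\Omega_0:=\{\omega\in[U]:r\omega\in E\}$ has more than $\eta U$ elements. Given $\omega\in\Omega_0$, let $l=l(\omega)$ be the index with $r\omega\in A_l$, and put $h:=(r\omega)^2$. Then $2q_l\mid h$ and $h\leq N_l/X^2$, so conclusion (3) of the proposition covers both $V_{l,h}$ and $V_{l,-h}$. By (\ref{eqn.vh}),
\[
\sum_x|V_{l,-h}(x+h)-V_{l,h}(x)|\leq\frac{2h}{q_l}\leq\frac{1}{100}\sum_xV_{l,h}(x).
\]
As $A_l$ is solution-free it never contains both $x$ and $x+h$. It therefore has density at most $3/5$ in one of $V_{l,\pm h}$, which we call $V^\omega$. By Claim \ref{cl.1}(2) some colour $B_\omega\notin\cP\cup\cM_{l+1}$ has density at least $b^{-3}$ in $V^\omega$. There are two cases.

\emph{Case 1: some $B_\omega$ lies in $\cM_{i+1}$.} Then $B_\omega=A_{i'}$ with $l(\omega)<i'\leq i$. Apply Proposition \ref{prop.key} to $\cP\cup\{A_{i'}\}$ with $\kappa=\kappa_2$, $q_0=q_{i'}$, $n_0=N_{i'-1}/Y$ and $n=N_{i'}$, using the single weight $V^\omega$ as the family for $A_{i'}$. We get a pure weight $V_0'$ of complexity $\kappa_3$ and modulus $q'\leq Y^{2t+3}$. By the proposition and (\ref{eqn.thin}), the colours in $\cP\cup\cM_{i'+1}$ have total density at most $1/10$ in $V_0'$, so some other colour $B$ has density at least $b^{-3}$ in it. Then
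\[
(i'+1,\ t+1,\ q',\ \cP\cup\{A_{i'},B\},\ \cM_{i'})
\]
is a position with surplus increased by $1$. Here the families for $A_{i'}$ and $B$ are the pure weights $V_{i',0}$ and $V_0'$; the weight $V^\omega$ is discarded.

\emph{Case 2: no $B_\omega$ lies in $\cM_{i+1}$.} The $B_\omega$, and the at least $i+1$ colours in $\cP\cup\cM_{i+1}$, are all seen at $(i,q_i)$. By Claim \ref{cl.1}(1) the $B_\omega$ take fewer than $b$ values. Hence there is $\Omega\subset\Omega_0$ with $\#\Omega\geq\eta U/(2b\tau^D)\geq\exp(-\tau)U$ on which the colour $B_\omega=B$, the sign in the definition of $V^\omega$, and the pair $(\theta_{l(\omega)},q_{l(\omega)})$ are all constant. Writing $\theta$ for the common value of $\theta_{l(\omega)}$, we see that $(V^\omega)_{\omega\in\Omega}$ is a pure family of complexity $\tau$ with $\lambda'=(0,\pm2r^2\theta)$. Using it for $B$, and $V_{i,0}$ for $A_i$, we get the position
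\[
(i+1,\ t+1,\ q_i,\ \cP\cup\{A_i,B\},\ \cM_i).
\]
Again the surplus has increased by $1$, and Claim \ref{cl.2} is proved.

We now deduce (\ref{eqn.goal}), starting from the position $(0,0,2q_*,\emptyset,\emptyset)$. If no integer is attained, apply Claim \ref{cl.2} with $j'=J$ until the level is $J$. This gives $k\geq J=J+w-2$.

Otherwise put $j_*:=\lceil\log_2(\log N/\log n_*)\rceil$, so that $n_*\geq N_{j_*}$ and $\#\mathcal{C}_*\geq j_*+w-1$. We are done if $j_*\geq J$. If not, apply Claim \ref{cl.2} with $j'=j_*+1$ until that level is reached. Each colour in $\mathcal{C}_*$ has density at least $1/b$ in a weight of complexity $b$, length at least $N_{j_*}$ and modulus dividing $q_*$. We may therefore add at most $w$ colours from $\mathcal{C}_*\setminus(\cP\cup\cM)$ to $\cP$ and get a position with surplus at least $w-2$. Applying Claim \ref{cl.2} with $j'=J$ until the level is $J$ then gives (\ref{eqn.goal}).

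These applications are legitimate. The surplus stays below $b$ by Claim \ref{cl.1}(1), and before any application there has been at most one which did not increase it. Thus $t\leq b$ and $\#\cP\leq2b+w\leq\kappa_1$ whenever Claim \ref{cl.2} is used.
\end{proof}

\section{A relative Furstenberg-S\'ark\"ozy Theorem}\label{sec.rel}

It remains to prove Proposition \ref{prop.key}. For $f\in\ell_2(\Z)$ and measurable $E\subset\T$ put
\[
\wh f(\phi):=\sum_xf(x)e(-\phi x)\quad\text{and}\quad\sigma_f(E):=\int_E|\wh f(\phi)|^2d\phi.
\]
For $\xi\in\T^d$ put $\Span_K(\xi):=\{m\cdot\xi:m\in\Z^d_K\}$, and write
\[
\M(q,H):=\{a/q+\beta:a\in\Z,\ |\beta|\leq1/H\}\subset\T.
\]
This set grows when $q$ is replaced by a multiple or $H$ is decreased.

We need two standard Diophantine facts.

\begin{lemma}\label{lem.weyl}
Let $0<\epsilon\leq1/2$, $\xi,\lambda\in\T$ and $L\in\N$.
\begin{enumerate}
\item If $|\sum_{y\in I}e(\xi y^2+\lambda y)|\geq\epsilon L$ for an interval $I$ of at most $2L$ integers, then $\|t\xi\|\leq\epsilon^{-O(1)}L^{-2}$ for some natural $t\leq\epsilon^{-O(1)}$.
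\item Let $j\in\{1,2\}$, and suppose that $\|\xi y^j+\lambda\|\leq\delta$ for at least $\epsilon L$ values of $y\in[L]$. Then either $\min\{L,1/\delta\}\leq\epsilon^{-O(1)}$, or $\|t\xi\|\leq\epsilon^{-O(1)}\delta L^{-j}$ for some natural $t\leq\epsilon^{-O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Weyl's inequality and the case $j=1$ of (2) is Vinogradov's lemma; see \cite[\S\S3--4]{gretao} or \cite[\S1.1]{tao}. For $j=2$, factorising $y^2-y'^2$ gives $\|\xi uv\|\leq2\delta$ for $\Omega(\epsilon^2L^2)$ pairs $(u,v)\in[2L]^2$. Apply the case $j=1$ in $v$, pigeonhole the resulting $t$, and apply it again in $u$.
\end{proof}

As in the factorisation theorem of Green and Tao \cite{gretao}, we shall collect approximate rational relations in a growing subspace.

\begin{lemma}\label{lem.sat}
Let $W\subset\R^d$ be spanned by $m_1,\dots,m_r\in\Z^d_K$. There is a natural $s\leq(dK)^d$, depending only on these vectors, with the following property. If $m_i\cdot\xi\in\M(q,H)$ for all $i$, then $m\cdot\xi\in\M(sq,(dK)^{-d-1}H)$ for all $m\in W\cap\Z^d_K$.
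\end{lemma}

\begin{proof}
We may take the $m_i$ to be independent. Let $s$ be the absolute value of a non-zero maximal minor. By Cramer's rule $sm=\sum_ia_im_i$ for integers $|a_i|\leq(dK)^d$.
\end{proof}

The next lemma says when the spectrum of a quadratic phase is concentrated.

\begin{lemma}\label{lem.phase}
Let $I=I(q_0,n)$ be non-empty, $g(x):=e(\xi x^2+\lambda x)1_I(x)$, $q_0\mid q$, $H\leq n$ and $0<\epsilon\leq1/2$.
\begin{enumerate}
\item If $\xi\in\M(qq_0,Hn)$, then $\sigma_g(\T\setminus(\lambda+\M(q,H')))=O(H'/H)\#I$ for all $H'>0$.
\item If $\sigma_g(\phi+\M(q,H))\geq\epsilon\#I$, then either $H\leq\epsilon^{-O(1)}q$, or for some $t\leq\epsilon^{-O(1)}$ we have $\xi\in\M(tqq_0,\epsilon^{O(1)}Hn)$ and $\lambda\in\phi+\M(tq,\epsilon^{O(1)}H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $q\leq H'\leq H/2$. For $x\in I$ and $h\in I(q,H)$ we have $\|\xi(2xh+h^2)\|\leq3h/H$. Also $I$ and $I-h$ differ in $O(h/H)\#I$ elements. Hence
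\[
\int|e((\psi-\lambda)h)-1|^2d\sigma_g(\psi)=\|g(\cdot+h)-e(\lambda h)g\|_2^2=O(h/H)\#I.
\]
Average over $h=qu$ with $1\leq u\leq\lceil H'/q\rceil$. When $\psi-\lambda\notin\M(q,H')$ the average of $e((\psi-\lambda)h)$ has modulus at most $1/2$, so the average of the integrand is at least $1$.

(2) Assume that $H/q$ exceeds a large power of $1/\epsilon$, and put $L:=\lfloor H/10q\rfloor$. Since $|\E_{u\in[L]}e(\psi qu)|\geq1/2$ for $\psi\in\M(q,H)$, Parseval's theorem gives
\[
\frac{\epsilon\#I}{4}\leq\sum_x\big|\E_{u\in[L]}g(x+qu)e(-\phi qu)\big|^2\leq\E_{u,u'\in[L]}\min\{\#I,\|2\xi qq_0(u-u')\|^{-1}\}.
\]
Thus $\|2\xi qq_0v\|=O(1/(\epsilon\#I))$ for $\Omega(\epsilon L)$ values of $v\in[L]$, and Lemma \ref{lem.weyl}(2) gives the statement about $\xi$. By (1), all but less than $\epsilon\#I$ of the mass of $\sigma_g$ then lies on some set $\lambda+\M(tq,\epsilon^{O(1)}H)$. This set must meet $\phi+\M(q,H)$.
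\end{proof}

A set which is dense in a family may be very sparse in the integers. We now show that it nevertheless has a spectral measure resembling that of a dense set. The upper bound below is a restriction estimate of Stein-Tomas type, used in the spirit of Green's transference argument \cite{gre}.

Fix a family $(V_\omega)_{\omega\in\Omega}$ of complexity $\tau$, modulus $q_0$ and range $U$, with polynomials $F_\omega$ and lengths $n_\omega\geq n_0$. Fix also a set $A$ with density at least $\alpha\geq\exp(-\tau)$ in each $V_\omega$, and a parameter $\rho\geq\tau$. Put $\gamma:=\exp(-\tau)$. Bernstein approximation to $0.85(y+\gamma)^{-1/2}$, with error at most $0.1$, gives a polynomial $p$ of degree $T=O(\gamma^{-3})$ such that
\begin{equation}\label{eqn.p}
p(y)>0\quad\text{and}\quad1/2\leq p(y)^2(y+\gamma)\leq1\quad\text{for all }y\in[0,1].
\end{equation}
Put $K:=\lceil(2T+1)\exp(\tau)\rceil=\exp(O(\tau))$ and $R:=\exp(C_1\rho^2)$. Here $C_1$ and $C_2$ denote sufficiently large absolute constants.

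A \emph{frame} at $(q,H)$ is a pair $(W,\Omega')$, where $W\subset\R^d$ is spanned by elements of $\Z^d_K$, and $\Omega'\subset\Omega$ has $\#\Omega'\geq R^{-C_2\dim W}\#\Omega$, such that
\[
m\cdot\xi\in\M(qq_0,RHn_\omega)\quad\text{and}\quad m\cdot\lambda'\in\M(q,RHU^2)
\]
for all $m\in W\cap\Z^d_K$ and $\omega\in\Omega'$. It remains a frame when $q$ is replaced by a multiple or $H$ is decreased. The pair $(\{0\},\Omega)$ is always a frame.

\begin{lemma}\label{lem.meas}
There is $\Delta=\exp(O(\rho^3))$ such that the following holds if $U\geq\Delta$. To each frame $(W,\Omega')$ we can attach a positive measure $\sigma$ on $\T$, not depending on $q$ or $H$, with total mass at most $\exp(\tau)$ and with $\int e(\phi h)d\sigma(\phi)=0$ for all integers $h\notin A-A$. Whenever $(W,\Omega')$ is a frame at $(q,H)$, with $q_0\mid q$ and $\Delta q\leq H\leq n_0/\Delta$, at least one of the following is true:
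\begin{enumerate}
\item for some $s\leq\Delta$ there is a frame at $(sq,H/\Delta)$ whose subspace has larger dimension than $W$;
\item $\sigma(\Span_K(\lambda)+\M(q,H))\geq\alpha^2/20$, and $\sigma(E)\leq2$ for every union $E$ of at most $\exp(\rho)$ translates of $\M(q,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All averages $\E$ are over $\omega\in\Omega'$, and we usually suppress $\omega$. Write $I:=I(q_0,n_\omega)$, $Z:=\sum_xV(x)\geq\gamma\#I$, $\M:=\M(q,H)$, and
\[
g_m(x):=e(m\cdot(\xi x^2+\lambda_\omega x))1_I(x).
\]
Put $G:=\sum_{m\in W\cap\Z^d}\wh F(m)g_m$. Restricting the Fourier series of $F$ to $W$ amounts to averaging $F$ over a subtorus, so $0\leq G\leq1$. Define
\[
v:=p(G)1_I,\qquad f:=vV1_A,\qquad\sigma:=\E\,\sigma_f/Z.
\]
Since $f^2\leq\gamma^{-1}V$ the total mass is at most $\gamma^{-1}$. Since $f$ is supported on $A$, the Fourier coefficients of $\sigma$ vanish off $A-A$.

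Suppose first that $\E\,\sigma_{g_m}(\phi+\M)/\#I\geq1/R$ for some $\phi\in\T$ and $m\in\Z^d_K\setminus W$. The ratio being averaged is then at least $1/2R$ for a proportion at least $1/2R$ of $\Omega'$. By Lemma \ref{lem.phase}(2) and pigeonholing, there are $t\leq R^{O(1)}$ and $\Omega''\subset\Omega'$ with $\#\Omega''\geq R^{-C_2}\#\Omega'$ such that, for $\omega\in\Omega''$,
\[
m\cdot\xi\in\M(tqq_0,R^{-O(1)}Hn_\omega)\quad\text{and}\quad\|tq(m\cdot\lambda+\omega^2m\cdot\lambda'-\phi)\|\leq R^{O(1)}q/H.
\]
The set $\Omega''$ has density at least $\exp(-O(\rho^3))$ in $[U]$. Lemma \ref{lem.weyl}(2) therefore gives $t'\leq\exp(O(\rho^3))$ with $m\cdot\lambda'\in\M(tt'q,\exp(-O(\rho^3))HU^2)$. Applying Lemma \ref{lem.sat} to $W+\R m$ shows that $(W+\R m,\Omega'')$ is a frame as in (1).

Suppose now that there are no such $\phi$ and $m$. Each of $\psi:=v^2(V-G)$ and $\psi':=V-G$ is a linear combination of the $g_m$ with $m\in\Z^d_K\setminus W$, with coefficients at most $\gamma^{-1}$ in modulus. As $\#\Z^d_K=\exp(O(\rho^2))$, the Cauchy-Schwarz inequality gives
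\begin{equation}\label{eqn.unif}
\E\,(\sigma_\psi+\sigma_{\psi'})(\phi+\M)/\#I\leq\exp(O(\rho^2))/R\quad\text{for all }\phi\in\T.
\end{equation}
Here and in the rest of the proof the constant in $O(\rho^2)$ is independent of $C_1$.

Let $E$ be as in (2), and define $u$ by $\wh u=1_E\wh f$. The set $E$ is the preimage under $\phi\mapsto q\phi$ of at most $\exp(\rho)$ disjoint arcs. By M.~Riesz's theorem the Fourier projection onto an arc has norm $O(1)$ on $\ell_4(\Z)$. Applying this on each residue class modulo $q$ gives $\|u\|_4^2\leq\exp(O(\rho))(\#I)^{1/2}$. Now $v^2V\leq1+\psi$ by (\ref{eqn.p}), so
\[
\|u\|_2^4=|\langle f,u\rangle|^2\leq Z\langle v^2V,|u|^2\rangle\leq Z\big(\|u\|_2^2+\sigma_\psi(E-E)^{1/2}\|u\|_4^2\big),
\]
because the Fourier transform of $|u|^2$ is supported on $E-E$. That set is covered by $2\exp(2\rho)$ translates of $\M$. Dividing by $Z^2$, averaging, and using (\ref{eqn.unif}) with $C_1$ large, we get $\sigma(E)^2\leq\sigma(E)+1$. Hence $\sigma(E)\leq2$.

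For the lower bound put $\Sigma:=\Span_K(\lambda)+\M$, and now take $u:=v(G+\gamma)$. By (\ref{eqn.p}),
\[
\langle f,u\rangle\geq\alpha Z/2\quad\text{and}\quad\|u\|_2^2\leq\sum_{x\in I}(G(x)+\gamma)\leq2Z+|\langle\psi',1_I\rangle|.
\]
Lemma \ref{lem.phase}(1) gives $\sigma_{1_I}(\T\setminus\M)=O(\#I/R)$. Together with (\ref{eqn.unif}) and Parseval's theorem this yields $\E\,\|u\|_2^2/Z\leq3$. The function $u$ is a combination of the $g_m$ with $m\in W\cap\Z^d_K$, with coefficients at most $2$ in modulus. For these $m$ the frame conditions give $m\cdot\lambda_\omega+\M(q,2H)\subset\Sigma$, and then $\sigma_{g_m}(\T\setminus\Sigma)=O(\#I/R)$ by Lemma \ref{lem.phase}(1). Splitting $\langle\wh f,\wh u\rangle$ between $\Sigma$ and its complement, we conclude that
\[
\alpha/2\leq(3\sigma(\Sigma))^{1/2}+\exp(O(\rho^2))R^{-1/2}.
\]
The last term is at most $\alpha/10$ for $C_1$ large, and (2) follows.
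\end{proof}

Our last lemma describes the large quadratic spectrum of a weight,
\[
\Lambda_\delta(V):=\Big\{\phi\in\T:\Big|\sum_xV(x)e(\phi x^2)\Big|\geq\delta\sum_xV(x)\Big\}.
\]
Its second part is a relative of Chang's lemma \cite{cha}.

\begin{lemma}\label{lem.spec}
Let $V$ be a weight of complexity $\tau$, modulus $q$ and length $n$, whose polynomial has degree at most $K\leq\exp(\tau)$. Let $0<\delta\leq1/2$.
\begin{enumerate}
\item $\Lambda_\delta(V)$ is covered by $(\exp(\tau^2)/\delta)^{O(1)}$ translates of $\M(q^2,20n^2)$.
\item There is $\Delta=\exp((\tau/\delta)^{O(1)})$ such that if $n\geq\Delta q$ then, for some $s\leq\Delta$,
\[
\Lambda_\delta(V)\subset\Span_K(\xi)+\M(s^2q^2,n^2/\Delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L:=\lfloor n/q\rfloor$. Expanding the polynomial and applying Lemma \ref{lem.weyl}(1), we can fix for each $\phi\in\Lambda_\delta(V)$ a representation
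\[
q^2\phi=q^2m\cdot\xi+a/t+\beta\quad\text{with }m\in\Z^d_K,\ (a,t)=1,\ t\leq R,\ |\beta|\leq R/L^2,
\]
where now $R=(\exp(\tau^2)/\delta)^{O(1)}$. This gives (1).

For (2) put $s_0:=1$. For as long as possible, choose $\phi_j\in\Lambda_\delta(V)$ whose denominator has $t_j/(t_j,s_{j-1}^2)>32\delta^{-2}$, and put $s_j:=s_{j-1}t_j$. If this stops at $s_j$, then every denominator divides $s^2$, where $s:=s_j\lfloor32\delta^{-2}\rfloor!$. It is therefore enough to show that if the process runs for $J$ steps, and $R^J\leq L$, then $J\leq(\tau/\delta)^{O(1)}$.

For $y$ uniformly distributed modulo $s_J$, the functions
\[
X_j(y):=e(a_jy^2/t_j)-\E\big(e(a_jy^2/t_j)\mid y\bmod s_{j-1}\big)
\]
are martingale differences bounded by $2$. The term subtracted is a normalised Gauss sum, of modulus at most $(2(t_j,s_{j-1}^2)/t_j)^{1/2}\leq\delta/4$. Let $\mu$ be the probability measure on $[L]$ proportional to $V(qy)$, so that $\mu\leq\exp(\tau)/L$. For suitable constants $\zeta_j$ of modulus $1$, the functions $c_j(y):=\zeta_je((q^2m_j\cdot\xi+\beta_j)y^2)$ satisfy
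\[
\int\operatorname{Re}\sum_{j\leq J}c_j(y)X_j(y)\,d\mu(y)\geq3\delta J/4.
\]
Partition $[L]$ according to the position of $(q^2\xi y^2,y/L)$ in a fine grid. We get $\Pi\leq\exp((\tau/\delta)^{O(1)})$ cells, on each of which every $c_j$ varies by at most $\delta/8$. Pick a point $y_\pi$ in each cell. The function $\max_\pi\operatorname{Re}\sum_jc_j(y_\pi)X_j(y)$ is at most $2J$ and has $\mu$-mean at least $\delta J/2$. So it is at least $\delta J/4$ on a set of $\mu$-measure at least $\delta/8$. Since $s_J\leq L$, Azuma's inequality now gives
\[
\delta/8\leq2\exp(\tau)\Pi\exp(-\delta^2J/128),
\]
and the bound on $J$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.key}]
We run one energy increment argument through all the scales. Put
\[
\alpha:=1/\kappa,\quad\delta:=1/(20\kappa),\quad c:=\tfrac{\delta}{2}(\alpha^2/40)^2,\quad d_*:=\lceil10\kappa/c+\kappa^2\rceil+2.
\]
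We use Lemma \ref{lem.meas} for each $A\in\cP$, with complexity $\tau$ if its family is pure and with complexity $\kappa$ otherwise. Let $\theta^{(0)}$ be the vector listing $0$ and all the coordinates of the $\lambda$ of the impure families. Let $Q_0=\exp(O(\kappa))$ be an integer at least as large as the $K$ of each impure family. For a large absolute integer $C$ put
\[
M:=Cd_*^3,\quad Q_*:=Q_0(20Md_*)^{d_*+1},\quad\beta:=(2Q_*)^{-d_*},\quad R_*:=\beta^{-C}.
\]
Then $\log R_*=\kappa^{O(1)}$ and $4^{-M}\leq\delta\beta^2/8$. Finally choose $\rho=\tau^{O(1)}$, and then $\Delta=\exp(\tau^{O(1)})$, large enough for all the uses of the lemmas below. We shall take $D$ so large that $Y\geq\Delta$.

A \emph{state} consists of
\begin{itemize}
\item a multiple $q$ of $q_0$, a length $n$, a vector $\theta\in\T^d$ and an integer $Q$;
\item a frame at $(q^2,20n^2)$ for each $A\in\cP$, with attached measure $\sigma_A$;
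\item a subspace $W_0\subset\R^d$, spanned by elements of $\Z^d_{Q_*}$, such that $m\cdot\theta\in\M(q^2,R_*n^2)$ for all $m\in W_0\cap\Z^d_{Q_*}$.
\end{itemize}
Given a state, write $\M:=\M(q^2,20n^2)$ and $\Sigma:=\Span_Q(\theta)+\M$, and call $\sum_A\sigma_A(\Sigma)$ its \emph{energy}. Put
\[
F(t):=\prod_{i=1}^d\big|\E_{j\in[10dQ]}e(jt_i)\big|^{2M},
\]
and define $V_h$ by (\ref{eqn.vh}) with $\ell=n$. The polynomial $F$ has degree at most $Q':=10MdQ$, and its Fourier coefficients are non-negative with sum $1$. We shall always have $d\leq d_*$ and $2Q'\leq Q_*$. Since $\wh F(0)$ is the largest coefficient, it is at least $\beta$.

We start with $q=q_0$, $n=\sqrt{n_0}/\Delta$, $\theta=\theta^{(0)}$, $Q=Q_0$, trivial frames and $W_0=\{0\}$. For as long as $n\geq\Delta q$ we carry out the first of the following steps that applies. Each of (a), (b) and (c) replaces $(q,n)$ by $(sq,n/\Delta)$ for some $s\leq\Delta$.
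\begin{enumerate}
\item[(a)] If conclusion (1) of Lemma \ref{lem.meas} holds for some $A$, replace its frame by the larger one, and reset $\theta$, $Q$ and $W_0$ to their initial values.
\item[(b)] If $m\cdot\theta\in\M(tq^2,n^2/R_*)$ for some $m\in\Z^d_{Q_*}\setminus W_0$ and $t\leq R_*$, use Lemma \ref{lem.sat} to replace $W_0$ by $W_0+\R m$.
\item[(c)] If some $A\in\cP$ has density at least $\delta$ in some $V_h$, with $h\in2q\Z$ and $|h|\leq n/\Delta$, append a coordinate to $\theta$ as described below, and replace $Q$ by $2Q'$.
\item[(d)] Otherwise record $(F,\theta,q,n)$ and halve $n$.
\end{enumerate}

\emph{The $V_h$ are weights.} Suppose that (b) does not apply, and let $h\in2q\Z$ have $|h|\leq n/\Delta$. Put $L:=\lfloor n/q\rfloor$. The function $F(\theta(qy-h/2)^2)F(\theta(qy+h/2)^2)$ is even in $y$ and takes values in $[0,1]$. Inserting a Fej\'er weight and expanding, we find that $2\sum_xV_h(x)+2+2|h|/q$ is at least
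\[
\sum_{m,m'}\wh F(m)\wh F(m')\sum_{|y|\leq L}\Big(1-\frac{|y|}{L}\Big)e\big((m+m')\cdot\theta\,(q^2y^2+h^2/4)\big)\,e\big((m'-m)\cdot\theta\,hqy\big).
\]
If $m+m'\in W_0$ then the first exponential is $1+O(1/R_*)$. The Fej\'er kernel is non-negative, so the inner sum has real part at least $-O(L/R_*)$. It equals $L$ when $m=m'=0$. If $m+m'\notin W_0$ then the inner sum is an average of sums over intervals. Since (b) does not apply, Lemma \ref{lem.weyl}(1) bounds it by $R_*^{-\Omega(1)}L$. It follows that
\begin{equation}\label{eqn.pos}
\sum_xV_h(x)\geq\beta^2L/4,
\end{equation}
and so $V_h$ is a weight of complexity $\kappa^{O(1)}$.

\emph{Step (c) increases the energy.} When (a) does not apply, conclusion (2) of Lemma \ref{lem.meas} holds for every $A$. The set $\Sigma$ contains $\Span_K(\lambda)+\M$ for each family, and is a union of at most $\exp(\rho)$ translates of $\M$. Hence
\begin{equation}\label{eqn.en}
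\alpha^2/20\leq\sigma_A(\Sigma)\leq2\quad\text{for all }A\in\cP.
\end{equation}
Let $A$ and $h$ be as in (c), and let $\sigma'$ be the restriction of $\sigma_A$ to $\T\setminus\Sigma$.

If $\|\theta_iz^2\|>1/(10dQ)$ for some $i$ then $F(\theta z^2)\leq4^{-M}$. By (\ref{eqn.pos}) such $z$ have density at most $\delta/2$ in $V_h$. Any other $z\in I(q,n)$ has $\|\phi z^2\|\leq1/6$ for all $\phi\in\Sigma$. If also $z\in A$ then $z^2\notin A-A$, so
\[
\Big|\int e(\phi z^2)d\sigma'(\phi)\Big|=\Big|\int_\Sigma e(\phi z^2)d\sigma_A(\phi)\Big|\geq\alpha^2/40.
\]
Square this and average against $V_h$. With $\chi(\phi):=|\sum_zV_h(z)e(\phi z^2)|/\sum_zV_h(z)$ we get
\begin{equation}\label{eqn.big}
\iint\chi(\phi-\phi')\,d\sigma'(\phi)\,d\sigma'(\phi')\geq c.
\end{equation}

Pairs with $\chi(\phi-\phi')<\epsilon:=c\exp(-2\tau)/10$ contribute at most $c/10$ to (\ref{eqn.big}). By Lemma \ref{lem.spec}(1), $\Lambda_\epsilon(V_h)$ is covered by $M_0=\exp(\tau^{O(1)})$ translates of $\M$. Partition $\T$ into cells which are the preimages under $\phi\mapsto q^2\phi$ of equal arcs, of length between $q^2/20n^2$ and $q^2/10n^2$. Each cell lies in a translate of $\M$, and each translate of $\M$ meets at most three cells. Call a cell \emph{light} if its $\sigma_A$-measure is at most $c\exp(-\tau)/(60M_0)$. Pairs with $\phi-\phi'\in\Lambda_\epsilon(V_h)$ and with a member in a light cell contribute at most $c/10$.

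There are at most $\exp(\rho)$ cells which are not light, so their union $E$ has $\sigma_A(E)\leq2$. Pairs in $E\times E$ with $\chi(\phi-\phi')<c/10$ therefore contribute at most $4c/10$. This leaves at least $4c/10$ from pairs in $E\times E$ whose difference lies in $\Lambda_{c/10}(V_h)$. Hence there is $\phi'$ with
\[
\sigma'(\phi'+\Lambda_{c/10}(V_h))\geq c/5.
\]
By Lemma \ref{lem.spec}(2) there is $s\leq\Delta$ with $\Lambda_{c/10}(V_h)\subset\Span_{2Q'}(\theta)+\M(s^2q^2,n^2/\Delta)$. In step (c) we use this $s$, append $\phi'$ to $\theta$, and append a zero coordinate to the vectors of $W_0$. The new $\Sigma$ contains both the old one and $\phi'+\Lambda_{c/10}(V_h)$, so the energy increases by at least $c/5$.

\emph{Counting the steps.} Step (a) occurs at most $\kappa\tau$ times. Between its occurrences the measures $\sigma_A$ are fixed and $\Sigma$ only grows. By (\ref{eqn.en}), step (c) then occurs at most $10\kappa/c+1$ times in each such stretch. This confirms, inductively, that $d\leq d_*$ and $2Q'\leq Q_*$. Step (b) occurs at most $d_*$ times in each stretch. So steps (a), (b) and (c) occur at most $B=\tau^{O(1)}$ times in total, however many scales we pass through.

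Choose $D$ so that $Y\geq\Delta^{B+1}$, $\tau^D\geq B+1$, and the $V_h$ have complexity $\kappa^D$. Then $\Delta q\leq Yq_0$ throughout. Given $n\in[q_0Y^2,\sqrt{n_0}/Y]$, the current length is at least $n/\Delta$ when it first drops to $n$ or below. After at most $B$ further steps a quadruple is recorded, with length in $[n/Y,n]$, and we assign it to $n$. Conclusions (1) and (2) hold by construction. Conclusion (3) holds because step (c) did not apply when the quadruple was recorded, and $\kappa\delta=1/20$.
\end{proof}

\end{document}
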